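\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Non-Gaussianity of the Divergence Part of Fractional Bessel Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the norm $R_t=|B_t|$ of a fractional Brownian motion in $\R^d$ of Hurst index $H\neq1/2$, and the divergence integral $X_t=\sum_{i=1}^d\int_0^t\frac{B^i_s}{R_s}dB^i_s$ in its It\^o decomposition. Hu and Nualart proved that $X$ is not a fractional Brownian motion. We prove, for all $d\ge1$ and all $H\ne1/2$, that no nontrivial linear combination $\sum a_jX_{t_j}$ is Gaussian, and that the law of $X$ is singular with respect to every Gaussian measure. We find the exact logarithmic asymptotics of both tails of $X_t$. We also show that if $u$ is a bounded Borel vector field and $\int_0^tu(B_s)\cdot dB_s$ has the covariance of $B^1$, then $u$ is constant almost everywhere.
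\end{abstract}

\section{Introduction}

Consider a fractional Brownian motion $B=(B^1,\dots,B^d)$ in $\R^d$, of Hurst index $H\in(0,1)$, and the fractional Bessel process $R_t=|B_t|$. The It\^o--Tanaka formula splits this process as
\begin{equation}\label{dec}
R_t=X_t+A_t,\qquad X_t=\sum_{i=1}^d\int_0^t\frac{B^i_s}{R_s}\,dB^i_s,\qquad A_t=\int_0^tV(B_s)s^{2H-1}ds,
\end{equation}
where the stochastic integrals are (extended) divergences and $V$ is $H$ times the Laplacian of the norm:
\[
V(x)=\begin{cases}H(d-1)/|x|&\text{if }d\ge2,\\ 2H\delta_0(x)&\text{if }d=1.\end{cases}
\]
See \cite{CNT}, \cite{ChN} for $d=1$, where $X_t=\int_0^t\mathrm{sign}(B_s)dB_s$, and \cite{GN}, \cite{HN}, \cite{EN} for $d\ge2$.

If $H=1/2$, L\'evy's theorem identifies $X$ as a Brownian motion. For other values of $H$ the process $X$ is still $H$-self-similar. For $d\ge2$ it is also known to have the $1/H$-variation of $B^1$ if $H>1/2$ \cite{GN} or if $2dH^2>1$ \cite{EN}. Nevertheless, Hu and Nualart \cite{HN} showed by means of chaos expansions that $X$ is not a fractional Brownian motion when $H\neq1/2$. This statement does not say whether $X_t$, or an increment of $X$, can be Gaussian, nor whether another integrand could do better. We answer these questions for every $d\geq1$ and every $H\ne1/2$.

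\begin{enumerate}
\item[(i)] If $0<t_1<\dots<t_n$ and $a\in\R^n\setminus\{0\}$, then $\sum_ja_jX_{t_j}$ is not Gaussian (Theorem \ref{main}, our main result).
\item[(ii)] As $x\to\infty$, $\log\PP(X_1>x)\sim-x^2/2$ and $\log\PP(X_1<-x)\sim-\kappa x^{1/H}$, where $0<\kappa<\infty$ (Proposition \ref{tails}).
\item[(iii)] On each interval $[0,T]$ the law of $X$ is singular with respect to every Gaussian measure (Proposition \ref{sing}).
\item[(iv)] If $u:\R^d\to\R^d$ is bounded and Borel, and the covariance of $\int_0^tu(B_s)\cdot dB_s$ is a multiple of that of $B^1$, then $u$ is constant a.e.\ (Proposition \ref{rigid}).
\end{enumerate}
Each of these implies the theorem of Hu and Nualart. In contrast with (iv), every unit vector field gives a Brownian motion when $H=1/2$.

Our main tool is the Laplace transform. The closest earlier results concern the unweighted functional $\int_0^1V(B_s)ds$. Its large deviations, with exponent $1/H$, are due to Chen, Li, Rosi\'nski and Shao \cite{CLRS} for local times and to Song \cite{So} for Riesz kernels. We use the comparison with the Riemann--Liouville process from \cite{CLRS} to treat weights that are singular and change sign. This leads to (ii), and to (i) for $H>1/2$. For $H<1/2$ both tails of a linear combination can have Gaussian decay with the same rate, so a finer argument is needed. We show that the Laplace transform at $\lambda$ or at $-\lambda$ is then smaller than the Gaussian one by a factor $O(1/\lambda)$. The proof of (iv) develops the observation of \cite{HN} that, for $H>1/2$, the increments of $X$ decorrelate faster than those of $B$.

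Section 2 collects the tools. Section 3 deals with the process $A$, and Section 4 with the process $X$. General integrands are the subject of Section 5.

\section{Preliminaries}

We take $B$ to be indexed by $\R$. Its components are independent and centered, with covariance
\[
R_H(t,s)=\tfrac12\left(|t|^{2H}+|s|^{2H}-|t-s|^{2H}\right).
\]
The letters $c,C$ denote positive constants that may change from line to line, and
\[
q=\frac1{1-H}.
\]
Thus $q>2$ if $H>1/2$ and $1<q<2$ if $H<1/2$.

For $\varphi\in C_c^\infty(0,\infty)$ put $B(\varphi)=-\int\varphi'(s)B_sds\in\R^d$ and $h_\varphi(t)=\E[B^1(\varphi)B^1_t]$. The function $h_\varphi$ is smooth. A \emph{test variable} is a random variable $F=f(B(\varphi_1),\dots,B(\varphi_N))$ with $f\in C_b^\infty((\R^d)^N)$. We write $\nabla_jf$ for the gradient in the $j$th argument, evaluated at the same point.

\begin{definition}\label{def}
Given a bounded Borel map $u:\R^d\to\R^d$, we write $Y_t=\int_0^tu(B_s)\cdot dB_s$ if $Y_t$ is square integrable, is measurable with respect to $\sigma(B_s,0\le s\le t)$, and satisfies, for all test variables,
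\begin{equation}\label{dual}
\E[FY_t]=\int_0^t\sum_{j=1}^Nh_{\varphi_j}'(s)\,\E[u(B_s)\cdot\nabla_jf]\,ds .
\end{equation}
\end{definition}

This is the duality that defines the extended divergence in \cite{ChN} and \cite{HN}, restricted to smooth test functions. It is needed only in Section 5. Until then we use just the identity $X=R-A$ and the fact that $\E X_t=0$.

The strong local nondeterminism of $B$ (Pitt \cite{Pi}) says that, for any closed set $S\subset\R$ containing $0$,
\begin{equation}\label{lnd}
\Var(B^1_s\mid B^1_r,\ r\in S)\ge c\,\dist(s,S)^{2H},
\end{equation}
where $c$ depends only on $H$.

Let $W$ be the Brownian motion in the Mandelbrot--Van Ness representation of $B$, and let $\mathcal F_a$ be generated by its increments before time $a$. For $a,s\ge0$,
\begin{equation}\label{mvn}
B_{a+s}=U^a_s+Z^a_s,\qquad U^a_s=c_H\int_a^{a+s}(a+s-r)^{H-1/2}dW_r .
\end{equation}
Here $Z^a$ is $\mathcal F_a$-measurable, while $U^a$ is independent of $\mathcal F_a$ and has the law of the Riemann--Liouville process $U=U^0$. The paths of $Z^a$ are smooth on $(0,\infty)$, and every smooth function on $[0,T]$ vanishing near $0$ lies in the Cameron--Martin space of $U$; see \cite[Section 3.2]{CLRS}.

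For a random variable $Y$ put $\psi_Y(\lambda)=\log\E e^{\lambda Y}$. If $p,p'$ are conjugate exponents, H\"older's inequality reads
\begin{equation}\label{hol}
\psi_{Y+Y'}(\lambda)\le\frac1p\psi_Y(p\lambda)+\frac1{p'}\psi_{Y'}(p'\lambda).
\end{equation}
Letting $p\downarrow1$, we see that $\lim_{\lambda\to\infty}\lambda^{-\beta}\psi_Y(\lambda)$ is unchanged when we add to $Y$ a variable $Y'$ with $\psi_{|Y'|}(\lambda)=o(\lambda^\beta)$. Finally, if $\beta,\beta'>1$ are conjugate and $K>0$, the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ}, applied to $Y^+/x$ with speed $x^{\beta'}$, gives
\begin{equation}\label{ge}
\lim_{\lambda\to\infty}\frac{\psi_Y(\lambda)}{\lambda^\beta}=\frac K\beta
\quad\Longrightarrow\quad
\lim_{x\to\infty}\frac{\log\PP(Y>x)}{x^{\beta'}}=-\frac{K^{1-\beta'}}{\beta'} .
\end{equation}

\section{The process $\int_0^tV(B_s)s^{2H-1}ds$}

Call a continuous $\R^d$-valued Gaussian process $G$ on $I=[a,a+\rho]$ \emph{admissible} if its components are independent, have a common covariance, and satisfy
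\[
\Var(G^1_s\mid G^1_v,\ a\le v\le r)\ge c_0(s-r)^{2H},\qquad a\le r<s\le a+\rho,
\]
for some $c_0>0$. The mean is arbitrary. Both $B$ and $U$ are admissible on subintervals of $[0,\infty)$. We write $L^G(ds)=V(G_s)ds$ and $L=L^B$, so that $dA_s=s^{2H-1}L(ds)$.

If $d=1$, then $L^G$ is $2H$ times the local time at $0$, and is carried by the zeros of $G$. In this case the computations below are first made with $2Hp_\varepsilon$ in place of $V$, where $p_\varepsilon$ is the $N(0,\varepsilon)$ density. The bounds in the next proof are uniform in $\varepsilon$. By dominated convergence the approximations converge in $L^2$, together with all their exponential moments, so we may let $\varepsilon\to0$.

In every dimension, if $\zeta$ is a standard normal vector, then
\begin{equation}\label{one}
\sup_y\E V(y+\tau\zeta)\le C/\tau,\qquad\tau>0.
\end{equation}

\begin{lemma}\label{mom}
If $G$ is admissible on an interval $I$ of length $\rho$, then for $\lambda\ge0$
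\begin{equation}\label{exp1}
\E\exp(\lambda L^G(I))\le C\exp(C\rho\lambda^q),
\end{equation}
where $C$ depends only on $c_0,H,d$. Moreover,
\begin{equation}\label{exp2}
\psi_{A_t}(\lambda)\le C(1+t^{Hq}\lambda^q).
\end{equation}
\end{lemma}

\begin{proof}
Put $s_0=a$. Successive conditioning and (\ref{one}) give
\[
\frac{\E L^G(I)^m}{m!}\le C^m\int_{a<s_1<\dots<s_m<a+\rho}\prod_{j=1}^m(s_j-s_{j-1})^{-H}ds
=\frac{(C\Gamma(1-H)\rho^{1/q})^m}{\Gamma(1+m/q)} .
\]
The Mittag-Leffler function $\sum_mz^m/\Gamma(1+m/q)$ is asymptotic to $qe^{z^q}$ as $z\to+\infty$, and (\ref{exp1}) follows.

By scaling, $A_{2^{-k}}-A_{2^{-k-1}}$ has the law of $2^{-kH}(A_1-A_{1/2})$. Jensen's inequality with the weights $(1-2^{-H})2^{-kH}$, $k\ge0$, yields
\[
\E e^{\lambda A_1}\le\E\exp\Big(\lambda\frac{A_1-A_{1/2}}{1-2^{-H}}\Big)\le\E\exp\big(C\lambda L([\tfrac12,1])\big).
\]
Since $A_t$ has the law of $t^HA_1$, we obtain (\ref{exp2}).
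\end{proof}

Let $S$ be a finite union of points and closed intervals, with $0\in S$. By (\ref{lnd}) and (\ref{one}),
\begin{equation}\label{cond}
\E\Big[\int_{[0,T]\setminus S}dA_s\,\Big|\,B_r,\ r\in S\Big]\le C\int_{[0,T]\setminus S}\frac{s^{2H-1}}{\dist(s,S)^{H}}\,ds<\infty .
\end{equation}
Note that this bound is deterministic. We also need two Gaussian inequalities of a classical type; for the first, compare \cite[Proposition 3.1]{CLRS}.

\begin{lemma}\label{corr}
(a) If $f$ is continuous and deterministic, and $\lambda\geq0$, then
\[
\E\exp(\lambda L^{U+f}([0,t]))\le\E\exp(\lambda L^U([0,t])).
\]
(b) If $w_1,\dots,w_k$ are nonnegative deterministic functions on $[0,T]$ and $\mu\ge0$, then
\[
\E\exp\Big(\sum_{i}\int w_i\,dL-\mu R_1\Big)\ge\E e^{-\mu R_1}\prod_i\E\exp\Big(\int w_i\,dL\Big).
\]
\end{lemma}

\begin{proof}
The functions $1/|x|$, $p_\varepsilon(x)$ and $e^{-\mu|x|}$ are positive mixtures of the functions $e^{-v|x|^2/2}$, $v\ge0$. Expand each factor $\exp(\int w\,dL)$ in a power series. Then every factor in the statement is a positive mixture of functionals $\Phi(G)=\exp(-\frac12\sum_jv_j|G_{s_j}|^2)$. For $G=U$ or $G=B$,
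\[
\E\Phi(G)=\det(I+M)^{-d/2},\qquad M_{ij}=\sqrt{v_iv_j}\,\E[G^1_{s_i}G^1_{s_j}].
\]
A deterministic shift of $G$ multiplies this by factors $\exp(-\frac12y^T(I+M)^{-1}y)\le1$, one for each component. This proves (a). By Fischer's inequality, the determinant of a positive definite matrix is at most the product of the determinants of its diagonal blocks. Hence $\E\prod_i\Phi_i(B)\ge\prod_i\E\Phi_i(B)$, which proves (b).
\end{proof}

We can now compute the growth of the Laplace transforms of $A$. The existence of the constant $\Lambda$ for the unweighted functional $L([0,1])$ goes back to \cite{CLRS} and \cite{So}.

\begin{proposition}\label{free}
For every $H\in(0,1)$ and $d\ge1$ there is $\Lambda\in(0,\infty)$ such that, for every real step function $g$ on an interval $[0,T]$,
\begin{equation}\label{fe}
\lim_{\lambda\to\infty}\lambda^{-q}\log\E\exp\Big(\lambda\int_0^Tg\,dA\Big)=\Lambda\int_0^T\big(g^+(s)s^{2H-1}\big)^qds .
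\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1.} Put $\ell(t)=\log\E\exp L^U([0,t])$. This function is finite, nonnegative and nondecreasing. The process $U_{a+\cdot}-U^a$ is $\mathcal F_a$-measurable, so Lemma \ref{corr}(a) shows that $\ell$ is subadditive. Hence $\Lambda=\lim_{t\to\infty}\ell(t)/t$ exists in $[0,\infty)$. By scaling,
\[
\log\E\exp(\lambda L^U([0,t]))=\ell(\lambda^qt).
\]
We claim that, for every step function $w\ge0$,
\begin{equation}\label{step}
\lim_{\lambda\to\infty}\lambda^{-q}\log\E\exp\Big(\lambda\int w\,dL\Big)=\Lambda\int w^q\,ds .
\end{equation}
By (\ref{mvn}) and Lemma \ref{corr}(a), $\E[e^{\lambda L([a,a+\rho])}\mid\mathcal F_a]\le e^{\ell(\lambda^q\rho)}$. Successive conditioning gives the upper bound in (\ref{step}).

By Lemma \ref{corr}(b), it suffices to prove the lower bound for $w=\mathbf 1_{[a,a+\rho]}$. We use the device of \cite{CLRS}. Fix $0<\eta<\rho$ and a smooth function $\chi$ that vanishes near $0$ and equals $1$ on $[\eta,\rho]$. Let $\|\cdot\|$ be the Cameron--Martin norm of $U$ on $[0,\rho]$. For an even functional $\Phi\ge0$, the Cameron--Martin formula and the inequality $\cosh\ge1$ give $\E\Phi(U+f)\ge e^{-\|f\|^2/2}\E\Phi(U)$. Taking $f=\chi Z^a$ conditionally on $\mathcal F_a$, we get
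\[
\E e^{\lambda L([a+\eta,a+\rho])}\ge\E e^{-\|\chi Z^a\|^2/2}\;\E e^{\lambda L^U([\eta,\rho])}.
\]
The first factor on the right is positive and does not depend on $\lambda$. By (\ref{hol}),
\[
\log\E e^{\lambda L^U([\eta,\rho])}\ge p\,\ell\big((\lambda/p)^q\rho\big)-\frac p{p'}\,\ell\big((\lambda p'/p)^q\eta\big).
\]
Divide by $\lambda^q$ and let $\lambda\to\infty$, $\eta\downarrow0$ and $p\downarrow1$, in this order. This proves (\ref{step}).

\emph{Step 2.} We check that $\Lambda>0$, using (\ref{step}) with $w=\mathbf 1_{[0,1]}$. If $d=1$, Hadamard's inequality applied to the increments bounds the covariance determinant of $(B_{s_1},\dots,B_{s_m})$ by $\prod_j(s_j-s_{j-1})^{2H}$. Hence $\E L([0,1])^m/m!\ge c^m/\Gamma(1+m/q)$, and $\Lambda>0$. If $d\ge2$, the small ball estimate
\[
\PP\Big(\sup_{0\le s\le1}R_s\le\varepsilon\Big)\ge\exp(-C\varepsilon^{-1/H}),\qquad0<\varepsilon\le1,
\]
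of \cite{MR} gives $\log\E e^{\lambda L([0,1])}\ge c\lambda/\varepsilon-C\varepsilon^{-1/H}$. It suffices to take $\varepsilon=K\lambda^{-Hq}$ with $K$ large.

\emph{Step 3.} Suppose $g\ge0$. On $[\eta,T]$ the function $g(s)s^{2H-1}$ is uniformly approximated from above and below by nonnegative step functions. So (\ref{fe}) holds for $g\mathbf 1_{[\eta,T]}$. The remaining part of $\int g\,dA$ lies between $0$ and $\|g\|_\infty A_\eta$. Using (\ref{exp2}) and (\ref{hol}), and letting $\eta\downarrow0$ and then $p\downarrow1$, we obtain (\ref{fe}) for $g$.

For a general $g$, let $S$ be the closure of $\{0\}\cup\{g>0\}$. The variable $\int g^+dA$ is measurable with respect to $\sigma(B_r,r\in S)$. The conditional Jensen inequality and (\ref{cond}) give
\[
e^{-C\lambda}\,\E e^{\lambda\int g^+dA}\le\E e^{\lambda\int g\,dA}\le\E e^{\lambda\int g^+dA}.
\]
Since $q>1$, (\ref{fe}) follows.
\end{proof}

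\section{The process $\sum_{i=1}^d\int_0^t\frac{B^i_s}{R_s}dB^i_s$}

We begin with the law of $X_t$, which is that of $t^HX_1$.

\begin{proposition}\label{tails}
For every $H\in(0,1)$ and $d\ge1$,
\[
\lim_{x\to\infty}\frac{\log\PP(X_1>x)}{x^2}=-\frac12,\qquad
\lim_{x\to\infty}\frac{\log\PP(X_1<-x)}{x^{1/H}}=-\kappa,
\]
where $\kappa=H(H/\Lambda)^{(1-H)/H}$.
\end{proposition}

\begin{proof}
By (\ref{cond}) with $S=\{0,1\}$ and the conditional Jensen inequality,
\[
\psi_{R_1}(\lambda)-C\lambda\le\psi_{X_1}(\lambda)\le\psi_{R_1}(\lambda),
\]
so $\psi_{X_1}(\lambda)\sim\lambda^2/2$. By Lemma \ref{corr}(b) and Jensen's inequality,
\[
\psi_{A_1}(\lambda)-\lambda\E R_1\le\psi_{-X_1}(\lambda)\le\psi_{A_1}(\lambda).
\]
As $\int_0^1s^{(2H-1)q}ds=1/(Hq)$, Proposition \ref{free} gives $\psi_{-X_1}(\lambda)\sim\Lambda\lambda^q/(Hq)$. Both limits now follow from (\ref{ge}).
\end{proof}

By (\ref{step}) and (\ref{ge}), $\kappa$ is $(H/(1-H))^{(1-H)/H}$ times the large deviation constant of $L([0,1])$. For $d=1$, explicit bounds on $\kappa$ therefore follow from \cite[Theorem 2.1]{CLRS}.

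Fix now $0<t_1<\dots<t_n$. Let $Q$ be the inverse of the matrix $(R_H(t_i,t_j))$, and put
\[
\pi_i(s)=\sum_jQ_{ij}R_H(t_j,s),\qquad\Delta(s)=\min_j|s-t_j| .
\]
Then $\E[B_s\mid B_{t_1},\dots,B_{t_n}]=\sum_i\pi_i(s)B_{t_i}$. For $H<1/2$ the weak inequality $Q_{ij}\le0$, $i\neq j$, is known in connection with the infinite divisibility of squared fractional Brownian motion (Eisenbaum \cite{Ei}). We need a strict version.

\begin{lemma}\label{mmat}
Let $H<1/2$. Then $Q_{ij}<0$ for all $i\ne j$, and $\pi_i(s)\ge c\,\Delta(s)^{2H}$ for all $i$ and all $s\in[t_1,t_n]$.
\end{lemma}

\begin{proof}
By the spectral representation
\[
R_H(t,s)=c\int_\R(e^{it\xi}-1)(e^{-is\xi}-1)|\xi|^{-1-2H}d\xi,
\]
the Cameron--Martin space of $B^1$ is the homogeneous Sobolev space of order $H+\frac12\in(\frac12,1)$. By Plancherel's theorem, it consists of the continuous functions $f$ on $\R$ with $f(0)=0$ and
\[
\|f\|^2=c\iint\frac{(f(t)-f(s))^2}{|t-s|^{2+2H}}\,ds\,dt<\infty .
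\]
For $y\in\R^n$, the minimum of $\|f\|^2$ subject to $f(t_k)=y_k$, $1\le k\le n$, equals $y^TQy$ and is attained at $\sum_ky_k\pi_k$. Let $e_1,\dots,e_n$ be the standard basis. The minimizer $f$ for $y=e_i-e_j$ is continuous and takes both signs, so $\|\,|f|\,\|<\|f\|$. Since $|f|$ satisfies the constraints for $y=e_i+e_j$,
\[
(e_i+e_j)^TQ(e_i+e_j)<(e_i-e_j)^TQ(e_i-e_j),
\]
that is, $Q_{ij}<0$.

If $s>0$ is not one of the $t_j$, let $Q'$ be the inverse covariance matrix for the $n+1$ times $s,t_1,\dots,t_n$, with the index $0$ for $s$. Then $\pi_i(s)=-Q'_{0i}/Q'_{00}>0$. Also, $\pi_i$ is continuous, $\pi_i(t_i)=1$, and for $j\ne i$
\[
\pi_i(s)=-\tfrac12Q_{ij}|s-t_j|^{2H}+O(|s-t_j|)\qquad\text{as }s\to t_j .
\]
Since $2H<1$, the lower bound follows by compactness.
\end{proof}

The following is our main result. Constants count as Gaussian variables.

\begin{theorem}\label{main}
Let $d\ge1$ and $H\ne1/2$. For any $0<t_1<\dots<t_n$ and any $a\in\R^n\setminus\{0\}$, the random variable $F=\sum_{i=1}^na_iX_{t_i}$ is not Gaussian.
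\end{theorem}

\begin{proof}
We have
\[
F=\sum_ia_iR_{t_i}-\int g\,dA,\qquad g=\sum_ia_i\mathbf 1_{[0,t_i]},
\]
and $g$ is nonzero on some interval.

Suppose that $H>1/2$. The variable $\sum_i|a_i|R_{t_i}$ has logarithmic Laplace transform $O(\lambda^2)=o(\lambda^q)$. By (\ref{hol}) and Proposition \ref{free},
\[
\lim_{\lambda\to\infty}\lambda^{-q}\big(\psi_F(\lambda)+\psi_{-F}(\lambda)\big)=\Lambda\int|g(s)s^{2H-1}|^qds>0 .
\]
Since $q>2$, $F$ is not Gaussian.

From now on $H<1/2$. Assume that $F$ is Gaussian. It is centered, so $\E e^{\lambda F}=e^{\sigma^2\lambda^2/2}$ for some $\sigma\ge0$. Replacing $a$ by $-a$ if necessary, we may assume that $\sum_ia_i\ge0$. Then $g\ge0$ on $[0,t_1]$, and for some $K>0$
\begin{equation}\label{Fup}
F\le\sum_ia_iR_{t_i}+KL([t_1,t_n]).
\end{equation}
Below, constants may depend on $H,d,a$ and the $t_i$, but not on $\lambda$ or $x$.

\emph{Step 1: the leading order.} For $x=(x_1,\dots,x_n)\in(\R^d)^n$ put $r_i=|x_i|$ and
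\[
D(x)=\sum_{i<j}|Q_{ij}|(r_ir_j-x_i\cdot x_j)\ge0 .
\]
By Lemma \ref{mmat}, the density of $(B_{t_1},\dots,B_{t_n})$ is a constant times $\exp(-\frac12r^TQr-D(x))$. The function $D$ vanishes when all the $x_i$ have the same direction. Since $q<2$, (\ref{exp2}) and (\ref{hol}) show that $\int g\,dA$ does not affect $\lim\lambda^{-2}\psi_{\pm F}(\lambda)$. Laplace's method then gives
\begin{equation}\label{two}
\frac{\sigma^2}2=\max_{r\in\R^n_+}\Big(a\cdot r-\frac12r^TQr\Big)=\max_{r\in\R^n_+}\Big(-a\cdot r-\frac12r^TQr\Big).
\end{equation}
As $a\ne0$, one of these maxima is positive. Hence $\sigma>0$, and the maximizer $z$ of the first problem is nonzero. The first order conditions are
\[
\mu:=Qz-a\in\R^n_+,\qquad\mu\cdot z=0,
\]
and they imply $\sigma^2=z^TQz$.

We claim that $\mu\ne0$. Otherwise $z=Q^{-1}a$, and the second function in (\ref{two}) has maximum $\sigma^2/2$ on all of $\R^n$, attained only at $-z\notin\R^n_+$. This contradicts (\ref{two}). Fix $k$ with $\mu_k>0$. Then $z_k=0$, and in particular $n\ge2$.

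Completing the square, we find
\[
\lambda a\cdot r-\tfrac12r^TQr=\tfrac12\sigma^2\lambda^2-\tfrac12(r-\lambda z)^TQ(r-\lambda z)-\lambda\mu\cdot r .
\]
Together with (\ref{Fup}), this gives, for $\lambda\ge1$,
\begin{equation}\label{key}
1=e^{-\sigma^2\lambda^2/2}\,\E e^{\lambda F}\le C\int e^{-c|r-\lambda z|^2-\lambda\mu_kr_k-D(x)}\,\Psi_\lambda(x)\,dx,
\end{equation}
where
\[
\Psi_\lambda(x)=\E\exp\big(K\lambda L^{G^x}([t_1,t_n])\big),\qquad G^x_s=G_s+\sum_i\pi_i(s)x_i .
\]
Here $G_s=B_s-\sum_i\pi_i(s)B_{t_i}$ is independent of $(B_{t_1},\dots,B_{t_n})$. We shall show that the right side of (\ref{key}) tends to $0$.

\emph{Step 2: a first bound for $\Psi_\lambda$.} For $\rho>0$ let $J_\rho=\{s\in[t_1,t_n]:\Delta(s)\le\rho\}$. This set is a union of $2(n-1)$ intervals of length at most $\rho$. Each has some $t_j$ as an endpoint, and $\Delta(s)=|s-t_j|$ on it. On each of them, with time running away from $t_j$, the process $G^x$ is admissible by (\ref{lnd}), with a constant depending only on $H$. Lemma \ref{mom} and H\"older's inequality give, for all $x$ and $\rho$,
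\begin{equation}\label{near}
\E\exp\big(2K\lambda L^{G^x}(J_\rho)\big)\le C\exp(C\rho\lambda^q).
\end{equation}
In particular $\Psi_\lambda(x)\le C\exp(C\lambda^q)$. Put $\varepsilon=\frac12\max_iz_i>0$. In the region $\max_ir_i<\varepsilon\lambda$ we have $|r-\lambda z|\ge\varepsilon\lambda$. Its contribution to (\ref{key}) is therefore at most $C\lambda^{nd}\exp(-c\lambda^2+C\lambda^q)$, which tends to $0$.

\emph{Step 3: a bound that does not grow with $\lambda$.} We claim that, for all large $\lambda$,
\begin{equation}\label{psi}
\Psi_\lambda(x)\le Ce^{D(x)/2}\qquad\text{whenever }\max_ir_i\ge\varepsilon\lambda .
\end{equation}
Choose $l$ with $r_l=\max_ir_i$, and put $\theta=x_l/r_l$. Since $Q_{il}\neq0$ for every $i$,
\[
D(x)\ge c\,r_l\sum_i(r_i-\theta\cdot x_i),
\]
and hence $\theta\cdot x_i\ge-CD(x)/\lambda$ for every $i$. By Lemma \ref{mmat}, for $s\in[t_1,t_n]$,
\[
\theta\cdot\sum_i\pi_i(s)x_i\ge c_1\lambda\Delta(s)^{2H}-CD(x)/\lambda .
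\]
The process $G$ vanishes at each $t_j$ and is H\"older continuous of every order less than $H$. Since $2H-\frac12<H$, the variable
\[
N=\sup\big\{|G_s|\,\Delta(s)^{1/2-2H}:\ s\in[t_1,t_n],\ \Delta(s)>0\big\}
\]
is finite almost surely. By Fernique's theorem, $\PP(N^2\ge m)\le Ce^{-cm}$. Using $\Delta(s)\le C\Delta(s)^{2H}$, we obtain
\[
|G^x_s|\ge\lambda\Delta(s)^{2H}\Big(c_1-\frac{CD(x)}{\lambda^2\Delta(s)}-\frac N{\lambda\Delta(s)^{1/2}}\Big).
\]
For an integer $m\ge1$ put $\rho_m=C_1(D(x)+m)/\lambda^2$, with $C_1$ a large constant. On the event $\{N^2<m\}$ we then have $|G^x_s|\ge\frac12c_1\lambda\Delta(s)^{2H}$ on $[t_1,t_n]\setminus J_{\rho_m}$. Consequently, on this event,
\[
\lambda L^{G^x}([t_1,t_n]\setminus J_{\rho_m})\le C\int_{t_1}^{t_n}\Delta(s)^{-2H}ds\le C .
\]
(For $d=1$ the left side is zero.) Now decompose according to the events $\{m-1\le N^2<m\}$, and apply the Cauchy--Schwarz inequality and (\ref{near}):
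\[
\Psi_\lambda(x)\le C\sum_{m\ge1}e^{-cm}\exp\big(C\lambda^{q-2}(D(x)+m)\big).
\]
Since $\lambda^{q-2}\to0$, this proves (\ref{psi}).

\emph{Step 4: the remaining integral.} By Steps 2 and 3, (\ref{key}) implies
\begin{equation}\label{last}
1\le o(1)+C\int e^{-c|r-\lambda z|^2-\lambda\mu_kr_k-D(x)/2}dx .
\end{equation}
Use polar coordinates $x_i=r_i\theta_i$, with counting measure on the sphere if $d=1$. If $r_l=\max_ir_i$, then $D(x)\ge c\sum_{i\ne l}r_i^2|\theta_i-\theta_l|^2$. Moreover,
\[
r_i^{d-1}\int_{S^{d-1}}e^{-cr_i^2|\theta_i-\theta_l|^2}d\theta_i\le C\min(1,r_i^{d-1}).
\]
Hence, whether or not $l=k$,
\[
\prod_ir_i^{d-1}\int e^{-D(x)/2}d\theta_1\cdots d\theta_n\le Cr_l^{d-1}\prod_{i\ne l}\min(1,r_i^{d-1})\le C(1+|r|)^{d-1}r_k^{d-1}.
\]
We have $1+|r|\le C\lambda(1+|r-\lambda z|)$, and the powers of $1+|r-\lambda z|$ are absorbed by the Gaussian factor. Integrating first in the variables $r_i$, $i\ne k$, we bound the integral in (\ref{last}) by
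\[
C\lambda^{d-1}\int_0^\infty r_k^{d-1}e^{-\lambda\mu_kr_k}dr_k\le\frac C\lambda .
\]
This contradicts (\ref{last}) for large $\lambda$.
\end{proof}

Self-similarity turns the non-Gaussianity of $X_1$ into a property of almost every path.

\begin{proposition}\label{sing}
Let $d\ge1$, $H\ne1/2$ and $T>0$. The law of $X$ on $C([0,T])$ is singular with respect to every Gaussian measure on this space, whatever its mean and covariance.
\end{proposition}

\begin{proof}
Let $X',X''$ be built in the same way as $X$ from independent copies $B',B''$ of $B$, and put $\tilde X=(2X+2X'-X'')/3$. Let $P$ and $\tilde P$ be the laws of $X$ and $\tilde X$. Suppose that $\gamma$ is a Gaussian measure with $\nu=P\wedge\gamma\ne0$. The coefficients $\frac23,\frac23,-\frac13$ have sum $1$, and so do their squares. Hence the map $(w,w',w'')\mapsto(2w+2w'-w'')/3$ sends $\gamma^{\otimes3}$ to $\gamma$. The image of $\nu^{\otimes3}$ is nonzero and is dominated by both $\tilde P$ and $\gamma$. Thus neither $P$ nor $\tilde P$ is singular with respect to $\gamma$.

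For $y\in\R$ and $s_k=Te^{-k}$, consider the convex Borel functional
\[
\Phi_y(w)=\limsup_{n\to\infty}\frac1n\sum_{k=1}^n\big|s_k^{-H}w(s_k)-y\big|\in[0,\infty].
\]
The scaling $\omega\mapsto e^H\omega(\cdot/e)$ preserves the law of $(B,B',B'')$. It is mixing, because $e^{kH}R_H(e^{-k}s,t)\to0$ as $k\to\infty$; see \cite[Lemma 14]{BN}. By the ergodic theorem,
\[
\Phi_y=\E|X_1-y|\quad P\text{-a.s.},\qquad\Phi_y=\E|\tilde X_1-y|\quad\tilde P\text{-a.s.}
\]
So both numbers are atoms of the law of $\Phi_y$ under $\gamma$.

Gaussian measures are log-concave \cite{Bo}, so $v\mapsto\gamma(\Phi_y\le v)$ is a log-concave function. It is therefore continuous in the interior of the half-line where it is positive, and has at most one jump. We conclude that $\E|X_1-y|=\E|\tilde X_1-y|$ for all $y$, so that $X_1$ and $\tilde X_1$ have the same law.

The $j$th cumulant of $\tilde X_1$ is that of $X_1$ multiplied by $(2^{j+1}+(-1)^j)/3^j$, and this factor is less than $1$ for $j\ge3$. Hence all cumulants of $X_1$ of order at least $3$ vanish. Its Laplace transform is finite by (\ref{exp2}), so $X_1$ is Gaussian. This contradicts Theorem \ref{main}.
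\end{proof}

The origin plays an essential role here. If $d=1$ and $0<a<b$, then $B>0$ on $[a,b]$ with positive probability. On that event $X$ and $B$ have the same increments on $[a,b]$, so the laws of these increments are not mutually singular.

\section{General Integrands}

We now replace $x/|x|$ by an arbitrary bounded vector field, with no assumption of smoothness or homogeneity. The covariance of the integral alone is enough to force the field to be constant.

\begin{proposition}\label{rigid}
Let $d\ge1$ and $H\ne1/2$. Let $u:\R^d\to\R^d$ be a bounded Borel map such that $Y_t=\int_0^tu(B_s)\cdot dB_s$ exists for all $t\geq0$ in the sense of Definition \ref{def}. Suppose that, for some $\sigma\ge0$,
\[
\E[Y_sY_t]=\sigma^2R_H(s,t),\qquad s,t\ge0 .
\]
Then $u$ is almost everywhere equal to a constant vector of norm $\sigma$.
\end{proposition}

\begin{proof}
\emph{Step 1: the first chaos.} The function $m(t)=\E u(B_t)$ is smooth on $(0,\infty)$. For $0<a<b$ put
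\[
M_{a,b}=\int_a^bm(s)\cdot dB_s=m(b)\cdot(B_b-B_a)-\int_a^bm'(s)\cdot(B_s-B_a)ds .
\]
By truncation, (\ref{dual}) extends to linear and to exponential functions $f$. Taking $F=B^i(\varphi)$, we see that $M_{a,b}$ is the projection of $Y_b-Y_a$ on the Gaussian space spanned by $\{B_s,s\ge0\}$. Hence $\E M_{a,b}^2\le\sigma^2(b-a)^{2H}$. Letting $a\uparrow b$ gives $|m(b)|\le\sigma$ for all $b>0$.

\emph{Step 2: distant increments.} Fix $b>0$ and put $\beta=\min(H,1-H)$. We claim that, for all large $n$ and all square integrable $F$ measurable with respect to $\sigma(B_s,0\le s\le b)$,
\begin{equation}\label{far}
\big|\E[F(Y_{n+1}-Y_n-M_{n,n+1})]\big|\le Cn^{2H-2-\beta}\|F\|_2 .
\end{equation}
By density and orthonormalization, we may take $F=f(\xi_1,\dots,\xi_N)$, where $f\in C_b^\infty$ and the $\xi_j=B(\varphi_j)$, $\varphi_j\in C_c^\infty(0,b)$, are independent standard normal vectors. The constants below do not depend on $f$, $N$ or the $\varphi_j$. Write $h_j=h_{\varphi_j}$, $h=(h_1,\dots,h_N)$ and $\alpha_H=H(2H-1)\ne0$.

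If $t$ lies to the right of the support of $\varphi$, then
\begin{equation}\label{hh}
\begin{split}
h_\varphi(t)&=H\int\varphi(r)\big(r^{2H-1}+(t-r)^{2H-1}\big)dr,\\
h_\varphi'(t)&=\alpha_H\int\varphi(r)(t-r)^{2H-2}dr .
\end{split}
\end{equation}
Any $\chi\in C^1([0,b])$ has a compactly supported Lipschitz extension with $\int|\hat\chi(\xi)|^2|\xi|^{2H-1}d\xi\le C\|\chi\|_{C^1}^2$. Since $\|B^1(\varphi)\|_2^2=c\int|\hat\varphi(\xi)|^2|\xi|^{1-2H}d\xi$, it follows that
\[
\Big|\int\varphi\chi\,dr\Big|\le C\|\chi\|_{C^1}\|B^1(\varphi)\|_2,\qquad\varphi\in C_c^\infty(0,b).
\]
Apply this to $\chi(r)=(t-r)^{2H-2}$ and to linear combinations of the $\varphi_j$. We get the first of the bounds
\begin{equation}\label{hb}
|h'(t)|\le Ct^{2H-2},\qquad|h(t)|\le C(1+t^{2H-1})\le Ct^{H-\beta},\qquad t\ge2b .
\end{equation}
The second follows by integration, because $|h(2b)|\le(2b)^H$ by Bessel's inequality.

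Put $k_t=\sum_jh_j(t)\xi_j$. Given $\xi_1,\dots,\xi_N$, the vector $B_t$ is normal with mean $k_t$ and covariance $\tau_t^2I$, where $\tau_t^2=t^{2H}-|h(t)|^2\ge t^{2H}/2$ for large $t$. Let $v_t(y)=\E u(y+\tau_t\zeta)$, with $\zeta$ standard normal. Then $|\nabla v_t|\le Ct^{-H}$ and $\E v_t(k_t)=m(t)$, so that
\[
\|v_t(k_t)-m(t)\|_4\le Ct^{-H}|h(t)| .
\]
Conditioning on the $\xi_j$ and integrating by parts, we find
\[
\sum_jh_j'(t)\,\E[u(B_t)\cdot\nabla_jf]=\E\Big[F\Big(v_t(k_t)\cdot k_t'-\big(h(t)\cdot h'(t)\big)\operatorname{div}v_t(k_t)\Big)\Big].
\]
Since $\|k_t'\|_4\le C|h'(t)|$, the right side differs from $\E[F\,m(t)\cdot k_t']$ by at most $Ct^{-H}|h(t)||h'(t)|\,\|F\|_2$. Moreover,
\[
\E[FM_{n,n+1}]=\int_n^{n+1}\E[F\,m(t)\cdot k_t']\,dt .
\]
Now (\ref{far}) follows from (\ref{dual}) and (\ref{hb}).

\emph{Step 3: identification of $Y$.} Take $F=Y_b-Y_a$ in (\ref{far}). By Step 1, $\E[FM_{n,n+1}]=\E[M_{a,b}M_{n,n+1}]$. The hypothesis on the covariance then gives
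\[
\alpha_H\int_a^b\int_n^{n+1}\big(\sigma^2-m(s)\cdot m(t)\big)(t-s)^{2H-2}dt\,ds=o(n^{2H-2}).
\]
As $\alpha_H\ne0$, we deduce that
\[
\Big(\int_a^bm(s)ds\Big)\cdot\Big(\int_n^{n+1}m(t)dt\Big)\longrightarrow\sigma^2(b-a).
\]
Because $|m|\le\sigma$, this forces $|\int_a^bm\,ds|=\sigma(b-a)$ for all $0<a<b$. Hence $m$ is a constant vector $m_0$ of norm $\sigma$. The variable $Y_b-Y_a$ now has the same norm as its projection $m_0\cdot(B_b-B_a)$, so the two coincide. Letting $a\downarrow0$, we get $Y_t=m_0\cdot B_t$.

\emph{Step 4: identification of $u$.} The process $m_0\cdot B$ also satisfies (\ref{dual}) with the constant integrand $m_0$. Subtract the two identities, take $F=\exp(\sum_jy_j\cdot B(\varphi_j))$ with $y_j\in\R^d$, and differentiate at $t=1$. With $z(t)=\sum_jh_{\varphi_j}(t)y_j$, the Cameron--Martin formula gives
\[
z'(1)\cdot\big(\E u(B_1+z(1))-m_0\big)=0 .
\]
For $t=1$ the two kernels in (\ref{hh}) are linearly independent on $(0,1)$, so $(z(1),z'(1))$ can be any point of $\R^{2d}$. The convolution of the bounded function $u-m_0$ with the Gaussian density therefore vanishes identically. Taking Fourier transforms, we conclude that $u=m_0$ almost everywhere.
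\end{proof}

In particular, for every $d\geq1$ and $H\ne1/2$, the covariance of $X$ is not a multiple of $R_H$. Since $X$ is $H$-self-similar, its increments are not stationary, even in the wide sense.

\begin{thebibliography}{99}

\bibitem{BN} F. Baudoin and D. Nualart, Notes on the two-dimensional fractional Brownian motion, \emph{Ann. Probab.} 34 (2006), 159--180.

\bibitem{Bo} C. Borell, Convex measures on locally convex spaces, \emph{Ark. Mat.} 12 (1974), 239--252.

\bibitem{CLRS} X. Chen, W. V. Li, J. Rosi\'nski and Q.-M. Shao, Large deviations for local times and intersection local times of fractional Brownian motions and Riemann--Liouville processes, \emph{Ann. Probab.} 39 (2011), 729--778; arXiv:0910.0324.

\bibitem{ChN} P. Cheridito and D. Nualart, Stochastic integral of divergence type with respect to fractional Brownian motion with Hurst parameter $H\in(0,\frac12)$, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 41 (2005), 1049--1081.

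\bibitem{CNT} L. Coutin, D. Nualart and C. A. Tudor, Tanaka formula for the fractional Brownian motion, \emph{Stochastic Process. Appl.} 94 (2001), 301--315.

\bibitem{DZ} A. Dembo and O. Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd ed., Springer, 1998.

\bibitem{Ei} N. Eisenbaum, On the infinite divisibility of squared Gaussian processes, \emph{Probab. Theory Related Fields} 125 (2003), 381--392.

\bibitem{EN} E. H. Essaky and D. Nualart, On the $\frac1H$-variation of the divergence integral with respect to fractional Brownian motion with Hurst parameter $H<\frac12$, \emph{Stochastic Process. Appl.} 125 (2015), 4117--4141.

\bibitem{GN} J. M. E. Guerra and D. Nualart, The $1/H$-variation of the divergence integral with respect to the fractional Brownian motion for $H>1/2$ and fractional Bessel processes, \emph{Stochastic Process. Appl.} 115 (2005), 91--115.

\bibitem{HN} Y. Hu and D. Nualart, Some processes associated with fractional Bessel processes, \emph{J. Theoret. Probab.} 18 (2005), 377--397.

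\bibitem{MR} D. Monrad and H. Rootz\'en, Small values of Gaussian processes and functional laws of the iterated logarithm, \emph{Probab. Theory Related Fields} 101 (1995), 173--192.

\bibitem{Pi} L. D. Pitt, Local times for Gaussian vector fields, \emph{Indiana Univ. Math. J.} 27 (1978), 309--330.

\bibitem{So} X. Song, Large deviations for functionals of some self-similar Gaussian processes, arXiv:1802.04224.

\end{thebibliography}

\end{document}
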